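\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\black}{{\blacksquare}}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ubd}{\overline{\dim}_B\,}

\begin{document}

\title{CLUSTER SETS OF ALMOST OVERCOMPLETE AND ALMOST OVERTOTAL SEQUENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fonf and Zanco proved that bounded almost overcomplete and almost overtotal sequences have compact closure. We show that, up to homeomorphism, their cluster sets are exactly the non-empty strongly countable-dimensional compact metric spaces. If every subsequence of a normalized sequence in a real infinite-dimensional Banach space spans a subspace of codimension at most $d$, then the closure of the sequence has packing dimension at most $d+1$, and this is sharp. For $d=0$ the cluster set consists of countably many relatively open Lipschitz arcs and a totally disconnected compact set.
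\end{abstract}

\bigskip

{\it 2020 Mathematics Subject Classification}: Primary 46B20, 46B50; Secondary 28A78, 54F45

\medskip

{\it Key words and phrases}: overcomplete sequence, overtotal sequence, cluster set, packing dimension.

\section{Introduction}

A sequence in a Banach space $X$ is {\it overcomplete} if all its subsequences are linearly dense, and {\it almost overcomplete} if their closed linear spans have finite codimension. Dually, a sequence in $X^*$ is {\it overtotal} on $X$ if all its subsequences have trivial annihilator in $X$, and {\it almost overtotal} if these annihilators are finite-dimensional. Klee \cite{Kl} found overcomplete sequences in every separable space by picking points on an analytic curve.

The last three notions are due to Fonf and Zanco \cite{FZ}, whose main theorem says that a bounded almost overcomplete or almost overtotal sequence is relatively norm-compact. For overcomplete sequences in reflexive spaces this goes back to \cite{CFP}. The spans of the subsequences were studied further in \cite{FSTZ}. Russo and Somaglia \cite{RS} gave another proof of compactness for almost overcomplete sequences and showed that it fails in incomplete spaces. Non-separable versions of overcompleteness, and references to Terenzi's earlier structure theory, can be found in \cite{RS,Ko}. As far as we know, none of this work determines how large the compact closure can be.

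That is the question treated here. In section 2 we describe the possible cluster sets up to homeomorphism and find the sharp bound for their dimension in terms of the codimension of the subsequences. For real overcomplete sequences we also describe the case of equality in topological dimension. Section 3 contains applications to common zeros in function spaces, where the compactness theorem often gives no information.

\medskip

The Banach space $X$ is always {\it infinite-dimensional}. This matters, since finite-dimensional spaces contain dense overcomplete sequences (see \cite{RS}). The scalar field is $\K$, and we put $\kappa=1$ if $\K=\R$ and $\kappa=2$ if $\K=\mathbb C$. We write $[S]$ for the closed linear span of $S$, and $S^\top$ for the annihilator in $X$ of $S\subset X^*$.

Let $N(S,\varepsilon)$ be the largest cardinality of an $\varepsilon$-separated subset of a separable metric space $S$. The upper box dimension and the packing dimension of $S$ are
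$$\ubd S=\limsup_{\varepsilon\to0}\frac{\log N(S,\varepsilon)}{\log(1/\varepsilon)},\qquad
\dim_PS=\inf\Bigl\{\sup_i\ubd S_i:\ S=\bigcup_{i=1}^\infty S_i\Bigr\}.$$
The topological dimension $\dim S$ is at most the Hausdorff dimension \cite[Ch.~VII]{HW}, which is at most $\dim_PS$.

\begin{definition}
The defect of $\{x_n\}\subset X$ is the supremum of ${\rm codim}\,[\{x_{n_k}\}]$ over all subsequences. The defect on $X$ of $\{f_n\}\subset X^*$ is the supremum of $\dim\{f_{n_k}\}^\top$. The cluster set of a sequence is the set of norm limits of its subsequences.
\end{definition}

\begin{definition}
A compact metric space is strongly countable-dimensional if it is a countable union of closed subsets of finite topological dimension.
\end{definition}

Defect $0$ means overcomplete, respectively overtotal. An almost overcomplete sequence in $X$, viewed in $X^{**}$, is almost overtotal on $X^*$ with the same defect. So it is enough to prove upper estimates for almost overtotal sequences and to give almost overcomplete examples.

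\section{Main results}

\begin{theorem}\label{main}
Let $K$ be the norm closure of a bounded sequence that is almost overcomplete in $X$ or almost overtotal on $X$.

{\rm (i)} $K$ is compact, and it is a countable union of compact sets on each of which some bounded finite-rank operator is bi-Lipschitz. In particular, $K$ is strongly countable-dimensional.

{\rm (ii)} If the defect is at most $d<\infty$, then
$$\dim_PK\le\kappa(d+2).$$
The bound improves to $\kappa(d+2)-1$ if the sequence is normalized, and to $\kappa(d+1)$ if it lies in a closed affine hyperplane not containing $0$.
\end{theorem}

The proof rests on three lemmas. Let $\{f_n\}$ be almost overtotal on $X$; the lemmas do not require it to be bounded. We may replace $X$ by a separable infinite-dimensional subspace that is 1-norming for $[\{f_n\}]$. This is isometric on $[\{f_n\}]$ and does not increase the defect. So we assume that $X$ is separable.

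Let $\F$ be the countable family of subspaces spanned by finitely many $f_n$, including $\{0\}$. Put
$$C=\bigcap_{N=1}^\infty\overline{\{\lambda f_n:\ \lambda\in\K,\ n\ge N\}}.$$
This closed cone contains the cluster set of $\{f_n\}$. For a finite-dimensional $G\subset X^*$ we identify $X^*/G$ with $(G^\top)^*$ and denote the quotient map by $q_G$. Thus $\dist(h,G)$ is the norm of $h$ on $G^\top$. Since $G^\top$ is infinite-dimensional, $f_n\in G$ for only finitely many $n$.

\begin{lemma}\label{key}
Let $G\subset V$ be finite-dimensional subspaces of $X^*$. There are $F\in\F$ with $F\cap V=\{0\}$ and $w_1,\dots,w_m\in(G+F)^\top$ such that
\begin{equation}\label{loj}
\dist(h,G+F)\le\max_{1\le i\le m}|h(w_i)|
\end{equation}
for $h=f_n$ with $n$ large, and hence for every $h\in C$.

If the defect is at most $d$, one can take $m=d+1$. If it is $0$, one can moreover take for $w_1$ a positive multiple of a vector from any prescribed non-empty open subset of $G^\top$.
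\end{lemma}

\noindent{\bf Proof.} Suppose not. Put $m_k=k+1$ in the general case and $m_k=d+1$ in the case of defect at most $d$. We construct indices $n_1<n_2<\dots$ such that $F_k=[f_{n_1},\dots,f_{n_k}]$ meets $V$ only in $0$, together with linearly independent vectors $w_1^k,\dots,w_{m_k}^k\in(G+F_k)^\top$. Start with $F_0=\{0\}$ and any independent vectors in $G^\top$.

At stage $k$ choose $r_k>0$, with $r_k\le r_{k-1}/2$ if $k\geq 1$, so small that the $w_i^k$ stay independent when each is moved by at most $2r_k$. By assumption, $F_k$ and the vectors $(2/r_k)w_i^k$ do not satisfy the conclusion. So for infinitely many $n$,
$$\max_i|f_n(w_i^k)|<\frac{r_k}{2}\dist(f_n,G+F_k).$$
Let $n=n_{k+1}$ be such an index, larger than the previous ones and with $f_n\notin V+F_k$. Take $u\in(G+F_k)^\top$ with $f_n(u)=1$ and $\|u\|\le2/\dist(f_n,G+F_k)$, and put
$$w_i^{k+1}=w_i^k-f_n(w_i^k)u\qquad(i\le m_k).$$
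These vectors lie in $(G+F_{k+1})^\top$, and $\|w_i^{k+1}-w_i^k\|\le r_k$. If $m_{k+1}>m_k$, add one more independent vector from that space.

The limits $\lim_kw_i^k$ exist, are linearly independent, and are annihilated by every $f_{n_k}$. There are infinitely many of them in the general case and $d+1$ in the other, a contradiction. For the last assertion, choose $w_1^0$ and $r_0$ so that the closed ball of radius $2r_0$ about $w_1^0$ in $G^\top$ lies in the prescribed set. \ $\black$

\bigskip

\noindent{\bf Remark.} Lemma \ref{key} contains the compactness theorem of \cite{FZ}. Let $\{h_k\}$ be a bounded subsequence of $\{f_n\}$, or a bounded sequence in $C$. We may assume that it $w^*$-converges to some $g$. With $G=V=\K g$, inequality (\ref{loj}) gives $\dist(h_k,G+F)\to0$, so $\{h_k\}$ has a norm-convergent subsequence. In particular, {\it bounded subsets of $C$ are relatively norm-compact}.

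\bigskip

For each $F\in\F$ fix a countable dense subset $D_F$ of $F^\top$. For a non-empty finite set $W\subset D_F$ put
$$C(F,W)=\Bigl\{g\in C:\ \dist(h-g,F)\le\max_{w\in W}|(h-g)(w)|\ \hbox{ for all }h\in C\Bigr\}.$$
There are countably many such sets. Each is closed and invariant under multiplication by non-zero scalars.

\begin{lemma}\label{pieces}
Let $0\ne g\in C$ and let $V\subset X^*$ be finite-dimensional. Then $g$ belongs to some $C(F,W)$ with $F\cap V=\{0\}$. If the defect is at most $d$, one can take $|W|\le d+2$.
\end{lemma}

\noindent{\bf Proof.} Apply Lemma \ref{key} to $G=\K g$ and $V+G$. Since $g\notin F$, there is $w_0\in F^\top$ with $g(w_0)=1$. The operator $Pv=v-v(w_0)g$ maps $G+F$ into $F$. Hence, for $h\in C$ and $v=h-g$,
$$\dist(v,F)\le\|P\|\dist(v,G+F)+\|g\|\,|v(w_0)|\le L\max_{0\le i\le m}|v(w_i)|,$$
where $L=\|P\|+\|g\|$. Choose $w_i'\in D_F$ with $\|w_i'-2Lw_i\|\le1$. Then $|v(w_i'-2Lw_i)|\le\dist(v,F)$, so $\max_i|v(w_i')|\ge\dist(v,F)$. Take $W=\{w_0',\dots,w_m'\}$. \ $\black$

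\bigskip

Lemma \ref{pieces} bounds the dimension only modulo $F$, and we have no control on $\dim F$. We remove this loss by using many independent subspaces $F$ at once.

\begin{lemma}\label{lw}
Let $F_1,\dots,F_p$, $p\ge2$, be subspaces of a finite-dimensional normed space $E$ whose sum is direct, and let $q_j:E\to E/F_j$ be the quotient maps. For every non-empty bounded $S\subset E$,
$$(p-1)\,\ubd S\le\sum_{j=1}^p\ubd q_j(S).$$
\end{lemma}

\noindent{\bf Proof.} The Loomis--Whitney inequality \cite{LW} states that $|A|^{p-1}\le\prod_j|\pi_jA|$ for a finite subset $A$ of a product of $p$ sets, where $\pi_j$ omits the $j$-th coordinate.

Enlarging $F_1$ does not increase $\ubd q_1(S)$, so assume $E=F_1\oplus\dots\oplus F_p$. Fix a real basis in each $F_j$ and divide $F_j$ into cubes of side $\varepsilon$. Let $A$ be the set of product cells meeting $S$. Then $\pi_jA$ is the set of cells of $E/F_j$ meeting $q_j(S)$. Up to constant factors, $|A|$ and $|\pi_jA|$ equal $N(S,\varepsilon)$ and $N(q_j(S),\varepsilon)$. Take logarithms and let $\varepsilon\to0$. \ $\black$

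\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} (i) Compactness was noted in the Remark. By Lemma \ref{pieces}, the compact sets $K\cap C(F,W)$ cover $K$ up to a countable set. Let $U\subset X$ be a finite set that contains $W$ and separates the points of $F$, and put $Tv=(v(u))_{u\in U}$. Since $T$ is one-to-one on $F$, there is $c>0$ with
$$\|v\|\le c\,(\dist(v,F)+\|Tv\|)\qquad(v\in X^*).$$
Therefore $T$ is bi-Lipschitz on $C(F,W)$.

(ii) Fix $p\ge2$. At each point of $C\setminus\{0\}$ apply Lemma \ref{pieces} $p$ times, with $V=F_1+\dots+F_{j-1}$ at step $j$. This covers $C\setminus\{0\}$ by countably many sets
$$Q=\bigcap_{j=1}^pC(F_j,W_j),$$
where the sum of the $F_j$ is direct and $|W_j|\le d+2$.

Let $S$ be a bounded subset of such a $Q$. Define $T$ as above, with $U\supset W_1$ separating the points of $F_1+\dots+F_p$. Then $T$ is bi-Lipschitz on $S$, and the sum of the spaces $T(F_j)$ is direct. For $g,h\in S$,
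$$\dist(Th-Tg,T(F_j))\le\|T\|\max_{w\in W_j}|(h-g)(w)|.$$
So the image of $T(S)$ modulo $T(F_j)$ is a Lipschitz image of a bounded subset of $\K^{d+2}$. Lemma \ref{lw} gives
\begin{equation}\label{box}
\ubd S\le\frac p{p-1}\,\kappa(d+2).
\end{equation}
Taking $S=K\cap Q$, we get the same bound for $\dim_PK$. Now let $p\to\infty$.

For the two improvements apply (\ref{box}) to $S=\{\lambda g:\ 1\le|\lambda|\le2,\ g\in K\cap Q\}$. Let $g$ run over an $\varepsilon$-separated subset of $K\cap Q$. In the normalized case let $\lambda$ run over a maximal $\varepsilon$-separated subset of $[1,2]$, and in the hyperplane case over one of $\{\lambda\in\K:1\le|\lambda|\le2\}$. The points $\lambda g$ are $c\varepsilon$-separated, with $c>0$ independent of $\varepsilon$, since different values of $\lambda$ are distinguished by the norm, respectively by the functional defining the hyperplane. Hence $\ubd(K\cap Q)$ is at most $\ubd S-1$, respectively $\ubd S-\kappa$, and we conclude as before. \ $\black$

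\bigskip

The next theorem shows that Theorem \ref{main} is sharp, and that packing dimension cannot be replaced by box dimension. The examples adapt Klee's curve \cite{Kl} and the classical construction by dominating coefficients due to Brass (see \cite[Section 5]{RS}).

\begin{theorem}\label{sharp}
Let $X$ be separable.

{\rm (i)} Every non-empty strongly countable-dimensional compact metric space $M$ is homeomorphic to the cluster set of a normalized almost overcomplete sequence in $X$. If $\dim M<\infty$, the sequence can be chosen of finite defect.

{\rm (ii)} For every $d$, each of the three bounds in Theorem \ref{main}{\rm (ii)} is attained by a sequence in $X$, even for the topological dimension.

{\rm (iii)} There is a normalized convergent overcomplete sequence in $X$ whose upper box dimension is infinite.
\end{theorem}

\noindent{\bf Proof.} Fix a biorthogonal system $\{(e_k,e_k^*)\}_{k=0}^\infty$ with $\|e_k\|=1$ and $[\{e_k\}]=X$. The map $x\mapsto x/\|x\|$ is bi-Lipschitz on bounded subsets of the hyperplane $\{e_0^*=1\}$. So in (i) and (iii) it suffices to find bounded sequences in that hyperplane.

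(i) Write $M=\bigcup_{j\ge1}M_j$ with $M_j$ non-empty, closed and finite-dimensional. If $\dim M<\infty$, take $M_j=M$ for all $j$. By the Menger--N\"obeling embedding theorem \cite[Ch.~V]{HW} and Tietze's theorem, there are continuous maps $g_j=(g_{j,1},\dots,g_{j,N_j}):M\to[1,2]^{N_j}$ that are one-to-one on $M_j$. Put $\rho_1=1/8$ and
$$\rho_j(t)=\min\{1/8,\dist(t,M_1\cup\dots\cup M_{j-1})\}\qquad(j\ge2).$$
List the blocks $(\rho_j,\rho_jg_{j,1},\dots,\rho_jg_{j,N_j})$, $j=1,2,\dots$, one after another as a single sequence $r_1,r_2,\dots$ of functions from $M$ to $[0,1/4]$.

For $t\in M$ let $j(t)$ be the least $j$ with $t\in M_j$, and let $p(t)$ be the total length of the first $j(t)$ blocks. Then $r_k(t)>0$ exactly when $k\le p(t)$. Define a continuous map $\Phi:M\to X$ by
$$\Phi(t)=e_0+\sum_{k\ge1}r_1(t)\cdots r_k(t)\,e_k.$$
The coefficients of $\Phi(t)$ determine $p(t)$ and $r_1(t),\dots,r_{p(t)}(t)$. These determine $j(t)$ and $g_{j(t)}(t)$, and hence $t$. So $\Phi$ is an embedding.

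Take a sequence $\{t_n\}$ clustering at every point of $M$ and put
$$x_n=\sum_{k\ge0}c_{k,n}e_k,\qquad c_{k,n}=\prod_{i=1}^k\Bigl(r_i(t_n)+\frac1{4n}\Bigr).$$
All factors lie in $(0,1/2]$. Thus $\|x_n-\Phi(t_n)\|\le\sum_kk2^{1-k}/(4n)=1/n$, and the cluster set of $\{x_n\}$ is $\Phi(M)$.

Consider any subsequence, and refine it so that $t_n\to t$ along it. For $k\ge p(t)$ we have, along this subsequence,
$$\frac1{c_{k,n}}\sum_{l>k}c_{l,n}\le2\Bigl(r_{k+1}(t_n)+\frac1{4n}\Bigr)\to0.$$
Let $0\ne f\in X^*$ vanish at $e_0,\dots,e_{p(t)-1}$, and let $k$ be the first index with $f(e_k)\ne0$. Then $f(x_n)/c_{k,n}\to f(e_k)$, so $f$ does not annihilate the subsequence. The span of the subsequence therefore has codimension at most $p(t)$. If $\dim M<\infty$, then $p(t)=N_1+1$ for all $t$.

(ii) For $|a_i|\le1$, $1\le|\lambda|\le2$ and $|z|\le1/2$ put
$$\Psi(a,\lambda,z)=\sum_{i=0}^{d-1}a_ie_i+\lambda\sum_{k\ge0}z^ke_{d+k}.$$
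Let $\{x_n\}$ be the image of a dense sequence of parameters with distinct values of $z$. By the identity theorem, a functional vanishing at $e_0,\dots,e_{d-1}$ and at infinitely many $x_n$ is zero. So the defect is at most $d$. Since $\Psi$ is one-to-one, the closure of $\{x_n\}$ contains a topological cube of dimension $\kappa(d+2)$.

For the normalized case restrict to $|\lambda|=1$ and use $\Psi/\|\Psi\|$, which is one-to-one there. For the hyperplane case restrict to $\lambda=1$. This gives cubes of dimensions $\kappa(d+2)-1$ and $\kappa(d+1)$.

(iii) Let $\{u_i\}$ be a $1/2$-separated sequence in the unit ball of $\ker e_0^*$. Enumerate the vectors
$$x_{j,i}=\sum_{k\ge0}j^{-k}e_k+j^{-j}u_i\qquad(j\ge2,\ 1\le i\le j^{j^2}).$$
They converge to $e_0$. If $0\ne f\in X^*$ and $k$ is the first index with $f(e_k)\ne0$, then $j^kf(x_{j,i})\to f(e_k)$ as $j\to\infty$, uniformly in $i$. So the sequence is overcomplete. It contains $j^{j^2}$ points that are $j^{-j}/2$-separated, so its upper box dimension is infinite. \ $\black$

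\bigskip

Together, the two theorems identify the topological content of the compactness theorem of \cite{FZ}.

\begin{corollary}
Let $X$ be separable. A non-empty metric space is homeomorphic to the cluster set of a bounded almost overcomplete sequence in $X$ if and only if it is compact and strongly countable-dimensional. The sequence can be chosen of finite defect if and only if the space is compact and finite-dimensional.
\end{corollary}

\noindent{\bf Remark.} The same holds for almost overtotal sequences on any $X$ that admits a total sequence $\{g_k\}\subset X^*$: apply Theorem \ref{sharp} in $[\{g_k\}]$.

\bigskip

For a normalized overcomplete sequence in a real space, the cluster set has dimension at most one. We now show that its topological dimension can equal one only through the presence of arcs, as in Klee's example.

\begin{theorem}\label{arcs}
Let $X$ be real. The cluster set of a normalized sequence that is overcomplete in $X$, or overtotal on $X$, is the union of a totally disconnected compact set and at most countably many relatively open sets, each bi-Lipschitz equivalent to $(0,1)$.
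\end{theorem}

This excludes, for instance, the Sierpi\'nski carpet, the closed $\sin(1/x)$ curve, and the product of the Cantor set with an interval.

Two more lemmas are needed. In them $X$ is real and separable and $\{f_n\}$ is overtotal on $X$. For a finite-dimensional $G\subset X^*$, the sequence $\{q_Gf_n\}$ is overtotal on $G^\top$, so all our lemmas apply to it too. Its cone is denoted by $C_G$; clearly $q_G(C)\subset C_G$.

By a {\it continuum} we mean a compact connected set with more than one point, contained in a hyperplane $\{h:h(y)=1\}$ with $y$ in the predual. We use two standard facts \cite[Ch.~IV and V]{Na}. Each point of a continuum lies in arbitrarily small subcontinua. The non-empty compact connected subsets of a compact metric space form a compact space in the Hausdorff metric.

\begin{lemma}\label{graph}
Let $\Gamma\subset C$ be a continuum.

{\rm (a)} $[\Gamma]$ is infinite-dimensional.

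{\rm (b)} There are $F\in\F$, vectors $e,w\in F^\top$ and a subcontinuum $\Gamma_1\subset\Gamma$ on which $e$ does not vanish, with the following property. Put $\varphi(h)=h(w)/h(e)$. Then $I=\varphi(\Gamma_1)$ is a non-degenerate interval, and there is a Lipschitz map $\ell:I\to C_F$ with $\ell(\tau)(e)=1$, $\ell(\tau)(w)=\tau$ and
\begin{equation}\label{ell}
h=h(e)\,\ell(\varphi(h))\quad\hbox{whenever }h\in C_F,\ h(e)\ne0,\ \varphi(h)\in I.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} (a) Two distinct points of $\Gamma$ are linearly independent. So the vectors of $X$ taking both signs on $\Gamma$ form a non-empty open set. If $V=[\Gamma]$ were finite-dimensional, Lemma \ref{key} with $G=\{0\}$ would give $F$ and $w_1$ with $w_1$ in this set. Then $g(w_1)=0$ for some $g\in\Gamma$, and (\ref{loj}) would force $g\in F\cap V=\{0\}$, which is impossible.

(b) Call a pair $(F,w)$, with $F\in\F$ and $w\in F^\top$, {\it admissible} if $w$ takes both signs on some subcontinuum of $\Gamma\setminus F$. Admissible pairs with $F=\{0\}$ exist. There are an admissible $(F,w)$, an $\varepsilon>0$ and an $N$ such that no pair $(F+\R f_n,w')$ with $n>N$ and $\|w'-w\|<\varepsilon$ is admissible. Indeed, otherwise infinitely many such steps of small total length would lead to a non-zero vector annihilated by a subsequence of $\{f_n\}$.

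\medskip

\noindent{\it Claim. If $w'\in F^\top$, $\|w'-w\|<\varepsilon$, and $w'$ vanishes at $g\in\Gamma\setminus F$ and at $h\in C_F$, then $h$ is a multiple of $q_Fg$.}

\medskip

If not, take $u\in F^\top$ with $g(u)=0$ and $h(u)=1$. Write $h=\lim h_k$, where $h_k=\lambda_kq_Ff_{n_k}$ and $n_k\to\infty$. For large $k$ we have $n_k>N$, and the vector
$$w''=w'-\frac{h_k(w')}{h_k(u)}\,u$$
satisfies $\|w''-w\|<\varepsilon$ and vanishes at $g$ and on $F'=F+\R f_{n_k}$. Evaluating at $u$ shows that $g\notin F'$. Take a subcontinuum of $\Gamma\setminus F'$ through $g$. By (a) it contains a point $g'\notin F'+\R g$. Since $g(w'')=0$, arbitrarily small perturbations of $w''$ in $(F')^\top$ take opposite signs at $g$ and $g'$. This produces a forbidden admissible pair and proves the Claim.

Choose $a\in\Gamma\setminus F$ with $a(w)=0$, and $e\in F^\top$ with $a(e)=1$. Let $\Gamma_1$ be a subcontinuum through $a$ on which $e$ does not vanish and $|\varphi|\,\|e\|<\varepsilon/2$. The Claim, applied to $w-\varphi(g)e$, shows that
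$$\ell(\varphi(g))=q_Fg/g(e)\qquad(g\in\Gamma_1)$$
is well defined and satisfies (\ref{ell}). By (a), $I$ is non-degenerate.

It remains to check that $\ell$ is Lipschitz. Put $R=\sup_I\|\ell\|<\infty$. Let $\sigma\ne\tau$ be in $I$ and put $v=\ell(\sigma)-\ell(\tau)$. Take $x\in F^\top$ with $v(x)=1$ and $\|x\|\le2/\|v\|$. The vector $u=x-\ell(\tau)(x)e$ satisfies
$$\ell(\tau)(u)=0,\qquad\ell(\sigma)(u)=1,\qquad\|u\|\le2(1+R\|e\|)/\|v\|.$$
Now $w-\tau e-(\sigma-\tau)u$ vanishes at the non-proportional points $\ell(\tau)$ and $\ell(\sigma)$. By the Claim, $|\sigma-\tau|\,\|u\|\ge\varepsilon/2$. Hence $\|v\|\le4(1+R\|e\|)|\sigma-\tau|/\varepsilon$. \ $\black$

\begin{lemma}\label{diff}
Let $I$ be a non-degenerate compact interval and let $e,w\in X$. Let $\ell:I\to C$ be Lipschitz, with $\ell(\tau)(e)=1$ and $\ell(\tau)(w)=\tau$ for all $\tau$. Then, outside a meagre subset of $I$, both one-sided derivatives of $\ell$ exist in norm.
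\end{lemma}

\noindent{\bf Proof.} For an interior point $\tau$ of $I$ put $s=\ell(\tau)$ and $\Delta(\sigma)=(\ell(\sigma)-s)/(\sigma-\tau)$. These quotients vanish at $e$, and $q_{\R s}$ is an isomorphism on $\{v:v(e)=0\}$ that maps them into a bounded subset of $C_{\R s}$. So they form a relatively compact set. As $X$ is separable, $\ell$ is $w^*$-differentiable almost everywhere. By this compactness it is norm-differentiable almost everywhere.

We treat right derivatives; left derivatives are handled in the same way. Suppose that there is no right derivative at $\tau$. Then the limit points of $\Delta(\sigma)$ as $\sigma\downarrow\tau$ form a continuum $\Theta$. Since $\Delta(\sigma)(w-\tau e)=1$, its image $q_{\R s}(\Theta)$ is a continuum in $C_{\R s}$.

Apply Lemma \ref{graph}(b) to this image. After discarding redundant generators we get $F\in\F$ with $s\notin F$. With $H=F+\R s$, we also get vectors $e',w'\in H^\top$, the function $\psi(h)=h(w')/h(e')$, and an interval $J$ with two properties. First, elements of $C_H$ at which $\psi$ is defined and has the same value in $J$ are proportional. Second, $\psi(a)$ is defined and interior to $J$ for some $a\in\Theta$.

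\medskip

1) {\it We place $\tau$ in one of countably many closed sets.} Let $B$ be a closed ball about $a$, not containing $\Theta$, on which $e'$ does not vanish and $\psi$ takes values in $J$. The path $\Delta$ accumulates at $a$ and at a point outside $B$. Hence there are compact intervals $I_j$ to the right of $\tau$, converging to $\tau$, such that $\Delta(I_j)$ lies in $B$ and meets its boundary, and $\dist(a,\Delta(I_j))\to0$.

Passing to a subsequence, we may assume that $\Delta(I_j)$ converges to a subcontinuum of $\Theta\cap B$. On this subcontinuum $\psi$ is not constant, for otherwise its span would be finite-dimensional, contrary to Lemma \ref{graph}(a). Also $\psi\circ\Delta=\psi\circ\ell$ on $I_j$. So we may assume that all the sets $\psi(\ell(I_j))$ contain one non-degenerate interval $J'$ and, after a slight shrinking, that $I_1$ has rational endpoints.

Put $\beta=\ell(I_1)$ and $\R\beta=\{\lambda c:\lambda\in\R,\ c\in\beta\}$. If $G$ is finite-dimensional and $G\cap\beta=\emptyset$, then $\dist(\beta,G)>0$, so $G+\R\beta$ is closed. Since $e'$ does not vanish on $\beta$, we have $\beta\cap H=\emptyset$. Thus $F+\R\beta$ is closed and does not contain $s$, so it misses $\ell(I_j)$ for large $j$. In such an $I_j$ choose a compact interval $I'$ with rational endpoints such that, for $\alpha=\ell(I')$, the set $\psi(\alpha)$ is a non-degenerate subinterval of $J'$.

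Let $b\in\alpha$. Some $c\in\beta$ has $\psi(c)=\psi(b)$, so $b\in F+\R s+\R c$. Since $b\notin F+\R\beta$, it follows that
$$s\in F+\R b+\R\beta\qquad\hbox{and}\qquad\beta\cap(F+\R b)=\emptyset.$$
Therefore $\tau$ belongs to the closed set
$$A=\{\sigma\in I:\ \ell(\sigma)\in F+\R b+\R\beta\ \hbox{ for all }b\in\alpha\}.$$
This set is determined by $(F,I_1,I')$, so only countably many sets $A$ arise. Their boundaries are nowhere dense. The next step therefore completes the proof.

\medskip

2) {\it The point $\tau$ is not interior to $A$.} Suppose it is. The function $\psi\circ\ell$ is Lipschitz on $I_1$. Hence it maps onto a null set the points where $\ell$ is not differentiable or $(\psi\circ\ell)'=0$. Choose $b\in\alpha$ with $\theta=\psi(b)$ outside this null set. Then
$$Z=\{\rho\in I_1:\ \psi(\ell(\rho))=\theta\}$$
is finite. The vector $u=w'-\theta e'$ vanishes on $H'=H+\R b$, and $\ell'(\rho)(u)\ne0$ for $\rho\in Z$.

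Let $v=\lim\Delta(\sigma_k)\in\Theta$, where $\sigma_k\downarrow\tau$ and $\sigma_k\in A$. There are $\rho_k\in I_1$ and scalars $\lambda_k$ with $\ell(\sigma_k)-\lambda_k\ell(\rho_k)\in F+\R b$. The $\lambda_k$ are bounded, because $\dist(\beta,F+\R b)>0$. So we may assume $\lambda_k\to\lambda$ and $\rho_k\to\rho$, and then $s-\lambda\ell(\rho)\in F+\R b$.

Evaluating at $e'$ shows that $s\notin F+\R b$. Hence $\lambda\ne0$, so $\ell(\rho)\in H'$ and $\rho\in Z$. Modulo $H'$ we now have
$$\Delta(\sigma_k)=\lambda_k\,\frac{\rho_k-\rho}{\sigma_k-\tau}\,\bigl(\ell'(\rho)+o(1)\bigr).$$
Evaluating at $u$ shows that the scalar factors are bounded, so $v\in H'+\R\ell'(\rho)$. As $Z$ is finite, $[\Theta]$ is finite-dimensional. This contradicts Lemma \ref{graph}(a). \ $\black$

\bigskip

\noindent{\bf Proof of Theorem \ref{arcs}.} As before, we may assume that the sequence is overtotal on a separable $X$. Let $O$ be the union of all relatively open subsets of the cluster set that are bi-Lipschitz equivalent to $(0,1)$. Countably many of them cover $O$. So it suffices to show that every compact connected subset of the cluster set with more than one point meets $O$.

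Shrinking this subset, we may assume that some $y\in X$ is positive on it. The map $h\mapsto h/h(y)$ is a locally bi-Lipschitz homeomorphism of $\{h\in C:\|h\|=1,\ h(y)>0\}$ onto $C^y=\{h\in C:h(y)=1\}$. Thus we need only find, in any continuum $\Gamma\subset C^y$, a bi-Lipschitz copy of $(0,1)$ that is open in $C^y$.

Apply Lemma \ref{graph}(b) to $\Gamma$. By (\ref{ell}) and Lemma \ref{graph}(a), $\varphi$ is non-constant on every subcontinuum of $\Gamma_1$. So images of non-empty open subsets of $\Gamma_1$ have interior points, and preimages of meagre sets are meagre. By Lemma \ref{diff}, applied in $X^*/F$, for all $g$ in a residual subset of $\Gamma_1$ the point $\tau=\varphi(g)$ is interior to $I$ and both derivatives $\ell'_\pm(\tau)$ exist.

Fix such a $g$. The space $V=q_F^{-1}[\ell(\tau),\ell_+'(\tau),\ell_-'(\tau)]$ is finite-dimensional and contains $g$. By (\ref{ell}),
$$\dist(h-g,V)=o(\|h-g\|)\qquad(h\to g,\ h\in C^y).$$
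Lemma \ref{key}, with $G=\R g$ and this $V$, gives $F'$ and $w_1$ such that
$$\dist(h-g,G+F')\le|(h-g)(w_1)|\qquad(h\in C).$$
Since $V\cap(G+F')=G$, the continuous seminorm $\dist(v,G+F')+|v(y)|$ is a norm on $V$. As $(h-g)(y)=0$, the last two displays give $\|h-g\|\le c\,|(h-g)(w_1)|$ for some $c$ and all $h\in C^y$ near $g$. Approximating $2cw_1$, we find $x$ in a fixed countable dense subset of $X$, and an integer $n$, such that
\begin{equation}\label{cone}
\|h-g\|\le|(h-g)(x)|\quad\hbox{whenever }h\in C^y,\ \|h-g\|<1/n.
\end{equation}

For fixed $x$ and $n$, the points $g\in\Gamma_1$ satisfying (\ref{cone}) form a closed set. By Baire's theorem one of these sets has non-empty interior in $\Gamma_1$. It therefore contains a subcontinuum $\Gamma_2$ of diameter less than $1/(2n)$. Evaluation at $x$ is a bi-Lipschitz map of $\Gamma_2$ onto an interval $[t_1,t_2]$. By (\ref{cone}), the relatively open set
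$$\{h\in C^y:\ \dist(h,\Gamma_2)<1/(2n),\ t_1<h(x)<t_2\}$$
is exactly $\Gamma_2$ without its two endpoints. \ $\black$

\section{Applications}

Theorem 3.1 of \cite{FZ} produces functions with infinitely many common zeros in a given sequence of points, provided that the point evaluations are not relatively compact. That hypothesis fails whenever the inclusion of the function space into the continuous functions is compact, as is typical for smooth, harmonic or analytic functions. Theorem \ref{main} replaces it by a condition on the domain alone.

\begin{theorem}\label{zeros}
Let $\{t_n\}$ be dense in a compact metric space $M$. Let $X$ be an infinite-dimensional Banach space, continuously included in $C(M)$, that contains the constants and separates points.

{\rm (i)} If $k\ge1$ and $\dim M>\kappa k$, then some $k$-dimensional subspace of $X$ vanishes on a subsequence of $\{t_n\}$.

{\rm (ii)} If $M$ is not strongly countable-dimensional, then some infinite-dimensional subspace of $X$ does.
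\end{theorem}

\noindent{\bf Proof.} If the evaluations $\delta_{t_n}\in X^*$ are not almost overtotal on $X$, both conclusions hold. Otherwise their norm closure $K$ is compact, so the norm and $w^*$ topologies agree on $K$. Since $t\mapsto\delta_t$ is a $w^*$-embedding of $M$, it follows that $K=\{\delta_t:t\in M\}$ and that $K$ is homeomorphic to $M$. Theorem \ref{main}(i) now gives (ii). If the conclusion of (i) fails, the defect is at most $k-1$. Since $\delta_t(1)=1$, Theorem \ref{main}(ii) gives $\dim M\le\kappa k$. \ $\black$

\bigskip

\noindent{\bf Remark.} The threshold in (i) is exact. Take $M=\{z\in\K^k:\max_i|z_i|\le1/2\}$, and let $X$ consist of the functions $g(z_1)+a_2z_2+\dots+a_kz_k$, where $g$ has absolutely summable Taylor coefficients. If the $t_n$ have distinct first coordinates, no $k$-dimensional subspace vanishes on a subsequence.

The real case $k=1$ is an infinite-dimensional counterpart of Mairhuber's theorem \cite{Ma}, according to which real Haar spaces of dimension at least two can only live on subsets of a circle, up to homeomorphism.

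\medskip

For example, let $\{t_n\}$ be any dense sequence in a closed ball of $\R^N$, $N\ge2$. Then there are $N-1$ linearly independent bounded harmonic functions on the open concentric ball of twice the radius that vanish simultaneously at infinitely many $t_n$.

\medskip

We also get a companion to \cite[Theorem 3.2]{FZ} that applies to compact operators. Here $\pi_n$ is the $n$-th coordinate functional on $l_\infty$.

\begin{corollary}
Let $T:X\to l_\infty$ be a bounded operator. Suppose that the closure of $\{T^*\pi_n\}$ contains a homeomorphic copy of the Hilbert cube. Then there are an infinite-dimensional subspace $Y\subset X$ and an infinite set of coordinates on which all elements of $T(Y)$ vanish.
\end{corollary}

\noindent{\bf Proof.} Every non-empty open subset of the Hilbert cube is infinite-dimensional. By Baire's theorem, the cube is not strongly countable-dimensional. So $\{T^*\pi_n\}$ is not almost overtotal on $X$, by Theorem \ref{main}(i). \ $\black$

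\bigskip

\noindent{\bf Remark.} We do not know whether the closure of a real normalized sequence of defect $d$ can always be covered by countably many Lipschitz images of $\R^{d+1}$. For $d=0$, Theorem \ref{arcs} leaves this open only for the totally disconnected part.

\end{document}
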